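\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Lemma,numberwithin=section]{lemma}
\declaretheorem[name=Theorem,sibling=lemma]{theorem}
\declaretheorem[name=Proposition,sibling=lemma]{proposition}
\declaretheorem[name=Corollary,sibling=lemma]{corollary}
\declaretheorem[name=Definition,sibling=lemma,style=definition]{definition}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.25ex}

\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\Desc}{\mathit{Desc}}
\newcommand{\home}{\mathit{home}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\vol}{\operatorname{vol}}

\title{A Deterministic Linear-Work Parallel Algorithm\\ for Computing the Tutte Decomposition}
\author{Claude}
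\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tutte-decomposition cuts a 2-connected graph into its triconnected components. It can be computed in linear time by depth-first search, as shown by Hopcroft and Tarjan and, more recently, by Bourneuf and Planken. The parallel algorithm of Fussell, Ramachandran and Thurimella from 1993 is fast, but performs $O((n+m)\log\log n)$ work. We show that, for every $\varepsilon>0$, the Tutte-decomposition can be computed deterministically with $O(n+m)$ work in parallel time $O(n^\varepsilon)$.

The proof has two parts. We reduce the problem to three spanning forest computations, in logarithmic time, with linear work and without integer sorting. We then compute spanning forests deterministically with linear work. The reduction also gives a deterministic $O(\log n)$-time algorithm with $O(m\,\alpha(m,n))$ work, and with linear work for planar graphs and for graphs with $m\ge n\log^* n$.
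\end{abstract}

\section{Introduction}

Many graph algorithms begin by cutting their input along small separators. For separators of size two, the canonical way to do so goes back to Tutte \cite{Tutte}: a 2-connected graph has a tree-decomposition of adhesion at most two whose torsos, the \emph{triconnected components}, are 3-connected graphs, cycles and single edges. Cunningham and Edmonds \cite{CE} showed that this \emph{Tutte-decomposition} is induced by those 2-separations which no other 2-separation crosses.

Hopcroft and Tarjan \cite{HT} computed the Tutte-decomposition of a graph with $n$ vertices and $m$ edges in time $O(n+m)$. Bourneuf and Planken \cite{BP} recently obtained the same bound directly from the characterization of Cunningham and Edmonds. Both algorithms rest on a depth-first search tree, and we know of no way to compute such a tree with linear work and substantial parallelism.

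Parallel algorithms therefore use ear decompositions instead. The algorithm of Miller and Ramachandran \cite{MR} runs in time $O(\log^2 n)$ on $O(n+m)$ processors. Fussell, Ramachandran and Thurimella \cite{FRT} improved this to time $O(\log n)$ and \emph{work} (total number of operations) $O((n+m)\log\log n)$ on a CRCW PRAM. They named two subroutines that keep the work from being linear: connected components and integer sorting. To our knowledge, theirs has remained the best deterministic bound, and no deterministic algorithm with linear work and time $n^{1-\Omega(1)}$ was known.

In this paper, we deal with both subroutines. Our main result matches the operation count of \cite{HT,BP}, without randomness and on a PRAM with exclusive reads and writes, in time smaller than any prescribed power of $n$.

\begin{restatable}{theorem}{main}\label{thm:main}
For every fixed $\varepsilon>0$, there is a deterministic EREW PRAM algorithm which computes the Tutte-decomposition of a 2-connected graph, and all its triconnected components, in time $O(n^\varepsilon)$ with $O(n+m)$ work.
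\end{restatable}

Run on a single processor, this algorithm recovers the theorem of \cite{HT,BP}. Its first ingredient is a reduction that uses no sorting.

\begin{restatable}{theorem}{reduction}\label{thm:reduction}
There is a deterministic CRCW PRAM algorithm which computes the Tutte-decomposition of a 2-connected graph $G$, and all its triconnected components, by three spanning forest computations and $O(n+m)$ further work in time $O(\log n)$. Each of the three instances is a simple graph with at most $2n$ vertices and $2m$ edges, whose components are minors of $G$.
\end{restatable}

The second ingredient is a deterministic spanning forest algorithm with linear work and time $O(n^\varepsilon)$ (Theorem~\ref{thm:forest}). Using known spanning forest algorithms instead, we get logarithmic time. Here $\alpha$ is the inverse Ackermann function.

\begin{restatable}{corollary}{logtime}\label{cor:log}
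On a CRCW PRAM, the Tutte-decomposition and the triconnected components of a 2-connected graph $G$ can be computed in time $O(\log n)$
\begin{enumerate}[(i)]
\item deterministically, with $O(m\,\alpha(m,n))$ work;
\item deterministically, with $O(n+m)$ work, if $G$ is planar or $m\ge n\log^* n$;
\item by a randomized algorithm with $O(n+m)$ work, both bounds holding with high probability.
\end{enumerate}
\end{restatable}

Items (i) and (ii) improve on \cite{FRT}. We claim no novelty for (iii), since randomized linear-work algorithms exist for both subroutines of \cite{FRT}; see \cite{HZ,RR}.

\paragraph{Overview of our algorithm.}
Fix an edge $st$. A \emph{hammock} is a connected set of vertices that avoids $s$ and $t$ and has exactly two neighbours. The hammocks whose two neighbours cannot be separated by two other vertices form a laminar family. The whole Tutte-decomposition can be read off once every vertex knows the smallest member of this family that contains it.

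To find these hammocks, we take an open ear decomposition and arrange the ears in a tree: each ear hangs from the later of the ears containing its ends. The vertices below an ear split into connected \emph{branches}, and a single spanning forest computation finds the branches of all ears. Every hammock is a branch, or an interval of an ear together with the branches attached to it. Which intervals occur depends only on two numbers per vertex, and the uncrossed ones are found by range minimum and nearest smaller value queries.

Our auxiliary graphs arise by moving the ends of edges to ancestors in a tree. Building their adjacency lists looks like an integer sorting problem. We avoid it by routing the edges through the table of a range minimum structure.

For spanning forests, we grow breadth-first balls around large batches of sources until few edges leave them. A ball that is much larger than its set of sources can be contracted. Any other ball is a much smaller, almost isolated instance. After a constant number of recursive levels, few enough vertices remain for a known algorithm to finish with linear work.

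\paragraph{Comparison to earlier algorithms.}
Like Bourneuf and Planken \cite{BP}, we compute the totally-nested 2-separations directly and have no merging phase. Locating separators on ears is due to Miller and Ramachandran \cite{MR}. Our branches do the job of the local replacement technique of \cite{FRT}, and our open ear decomposition is that of Maon, Schieber and Vishkin \cite{MSV}, implemented without sorting. Describing a family of intervals by its longest member at each endpoint is an idea of Bergeron, Chauve, de Montgolfier and Raffinot \cite{BCMR}. Ball growing goes back to Awerbuch \cite{Awerbuch}, and a randomized form of it underlies the linear-work connectivity algorithm of Shun, Dhulipala and Blelloch \cite{SDB}. The deterministic connectivity algorithms of Kruskal, Rudolph and Snir \cite{KRS} and of Cole and Vishkin \cite{CV2} have linear work except on the sparsest graphs. We have not found Theorem~\ref{thm:forest} in the literature.

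\paragraph{Open problems and related work.}
One would like determinism, time $O(\log n)$ and linear work at once, for all graphs. We do not achieve this: Theorem~\ref{thm:main} gives up logarithmic time, and Corollary~\ref{cor:log}(i) loses a factor $\alpha(m,n)$. The remaining difficulty is not specific to 2-separators. By Theorem~\ref{thm:reduction}, such an algorithm follows from one for spanning forests. By Proposition~\ref{prop:converse}, it would give one for connected components, which is a classical problem in parallel computing.

Canonical decompositions of 3- and 4-connected graphs were found by Carmesin and Kurkofka \cite{CK} and by Kurkofka and Planken \cite{KP}, and Korhonen \cite{Korhonen} computes $k$-lean tree-decompositions in linear time for every fixed $k$. It would be interesting to compute these in parallel with linear work.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and algorithmic tools. Section~\ref{sec:2sep} classifies hammocks, and Section~\ref{sec:nested} describes the Tutte-decomposition in terms of them. Section~\ref{sec:build} proves Theorem~\ref{thm:reduction}. Section~\ref{sec:forest} treats spanning forests and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:log}.

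\section{Preliminaries}\label{sec:prelim}

\subsection{Separations}

Input graphs are simple. For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. We identify a component with its vertex set. In a rooted tree, every node is an ancestor and a descendant of itself, and $\Desc(v)$ is the set of descendants of $v$.

A \emph{2-separation} of $G$ is an unordered pair $(A,B)$ with $A\cup B=V(G)$ and $|A\cap B|=2$, such that $A\setminus B$ and $B\setminus A$ are nonempty and not joined by an edge. Its \emph{separator} is $A\cap B$. It \emph{separates} two vertices if one lies in $A\setminus B$ and the other in $B\setminus A$. Two 2-separations are \emph{nested} if they can be written as $(A,B)$ and $(C,D)$ with $A\subseteq C$ and $D\subseteq B$, and otherwise they \emph{cross}. A 2-separation is \emph{totally-nested} if no 2-separation crosses it.

\begin{lemma}[\cite{CK}; see {\cite[Lemma 2.1]{BP}}]\label{lem:cross}
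Two 2-separations $(A,B)$ and $(C,D)$ of a 2-connected graph $G$ cross if and only if either each separates the two vertices of the other's separator, or they have the same separator $p$ and each of $A\cap C$, $A\cap D$, $B\cap C$, $B\cap D$ contains a component of $G-p$.
\end{lemma}

An edge of a tree-decomposition \emph{induces} the pair formed by the unions of the bags on its two sides, and its \emph{adhesion set} is the intersection of the bags at its ends. The \emph{torso} of a node is the subgraph induced by its bag, with the incident adhesion sets made complete. We take the following as the definition of the Tutte-decomposition. As in \cite{BP}, the \emph{triconnected components} are its torsos.

\begin{theorem}[\cite{CE}; see {\cite[Section 2.1]{BP}}]\label{thm:CE}
A 2-connected graph has a tree-decomposition, unique up to isomorphism, whose edges correspond bijectively to the totally-nested 2-separations by inducing them. Its torsos are 3-connected graphs, cycles or copies of $K_2$.
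\end{theorem}

A pair of distinct vertices is \emph{inseparable} if they are connected after the deletion of any two other vertices. In particular, every edge is an inseparable pair.

\begin{lemma}\label{lem:tn}
The totally-nested 2-separations of a 2-connected graph $G$ are exactly the pairs $(K\cup p,\,V(G)\setminus K)$, where $p$ is an inseparable pair, $G-p$ is disconnected and $K$ is a component of $G-p$.
\end{lemma}

\begin{proof}
A 2-separation with at least two components on each side is crossed, by the second case of Lemma~\ref{lem:cross}. So consider $(K\cup p,V(G)\setminus K)$ with $K$ a single component. Only the first case of Lemma~\ref{lem:cross} can apply, and it does not if $p$ is inseparable. Suppose instead that $\{c,d\}$ separates the two vertices of $p$. These two vertices are joined through every component of $G-p$, so every component contains $c$ or $d$. Hence one of $c,d$ lies in $K$ and the other outside $K\cup p$, and the first case applies.
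\end{proof}

\subsection{Algorithmic tools}

Unless stated otherwise, we use a CRCW PRAM with words of logarithmic length, in which an arbitrary writer succeeds. Graphs are given by adjacency arrays. Each edge appears as two \emph{half-edges}, which are \emph{mates} and point to each other. We output a tree-decomposition as a tree given by parent pointers, an array of pairs (node, vertex of its bag), and an array of pairs (node, edge of its torso). In Theorem~\ref{thm:main}, these arrays are also sorted by node.

We call a computation \emph{cheap} if it is deterministic and takes time $O(\log N)$ and work $O(N)$ on inputs of size $N$. Several instances of total size $N$ are handled together by concatenating them.

\begin{lemma}\label{lem:tools}
The following computations are cheap.
\begin{enumerate}[(a)]
\item Prefix sums, and ranking a family of linear or circular linked lists \cite{CV1}.
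\item In a forest given by adjacency lists: rooting the trees, computing depths and preorder numbers, labelling each node by its root, and evaluating over every subtree an associative and commutative constant-time operation on values of $O(1)$ words \cite{TV,ADKP}.
\item In an array: finding for each entry the nearest smaller entry on either side, and preprocessing so that one processor finds the position of the minimum of any interval in constant time \cite{BSV}.
\end{enumerate}
\end{lemma}

The next lemma is a standard use of concurrent writes. It is the only place where we need more than linear memory.

\begin{lemma}\label{lem:name}
Let $\delta>0$ be fixed. Given $N$ tuples of $O(1)$ integers from $[0,O(N)]$, we can elect a representative in each class of equal tuples, and point each tuple to it, in constant time with $O(N)$ work and $O(N^{1+\delta})$ uninitialized memory cells.
\end{lemma}

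\begin{proof}
Cut the tuples into $O(1)$ digits in base $\lceil N^\delta\rceil$, and start with one common representative. For each digit in turn, every tuple writes its own index to the cell addressed by its current representative and this digit. It then reads that cell to get its new representative.
\end{proof}

Lemma~\ref{lem:name} lets us remove parallel edges. It does not gather the members of a class into a list, which is what adjacency lists require. The following two lemmas do this in the one situation where we need it.

\begin{lemma}\label{lem:group}
Consider an array of $N$ distinct values and a set of intervals of it, such that each position is an endpoint of at most one interval and points to that interval. It is cheap to compute, for every position, the list of the intervals whose minimum is at that position.
\end{lemma}

\begin{proof}
Cut the array into blocks of length $\lceil\log N\rceil$, with one processor per block. A \emph{run} consists of $2^j$ consecutive blocks, for some $j\ge0$, so there are $O(N)$ runs. Let each run with $j\geq 1$ point to the half that contains its minimum, and each run with $j=0$ point to the position of its minimum. This defines a forest whose roots are the positions, and the root above a run is the position of its minimum. Every node has at most two children, which can be found in constant time. So we have adjacency lists for this forest.

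Give each position one list. Give each run two lists, one owned by the block just before it and one owned by the block just after it.

Consider an interval $I$. If its minimum lies in the block of one of its endpoints, the processor of that block appends $I$ to the list of the position of the minimum. Otherwise the minimum lies in a block strictly between these two blocks. The blocks in between are covered by two runs, one starting just after the first endpoint's block and one ending just before the second's. One of these two runs has the same minimum as $I$, and the processor of the corresponding endpoint appends $I$ to the list that it owns at this run.

Each processor handles $O(\log N)$ intervals, and each list is written by one processor only. Finally, concatenate the lists in each tree of the forest, in preorder.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $T$ be a rooted tree, given by adjacency lists, whose nodes hold lists of half-edges paired into mates. For a half-edge $e$ at $x$ whose mate is at a node $y\notin\Desc(x)$, let $\tp(e)$ be the ancestor of $x$ that is a child of the least common ancestor of $x$ and $y$. It is cheap to compute all $\tp(e)$ and, for every node $z$, the list of half-edges $e$ with $\tp(e)=z$.
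\end{lemma}

\begin{proof}
Write out an Euler tour of $T$. The word of a node $z$ consists of an opening bracket, the half-edges at $z$, the words of the children of $z$, and a closing bracket.

First consider the half-edges $e$ for which $\tp(e)$ is defined and whose mate comes later. Give the closing bracket of each node $z$ the depth of $z$ as its value, give all other positions the value $\infty$, and break ties in favour of the leftmost position. Between $e$ and its mate, the tour closes $\tp(e)$. Before that it closes only proper descendants of $\tp(e)$, and it never closes the parent of $\tp(e)$. So the minimum of this interval is at the closing bracket of $\tp(e)$, and Lemma~\ref{lem:group} applies. The half-edges whose mate comes earlier are handled symmetrically, using opening brackets and breaking ties in favour of the rightmost position.
\end{proof}

We use the following results on spanning forests. A spanning forest algorithm marks the forest edges in the adjacency arrays, so that Lemma~\ref{lem:tools}(b) applies to its output.

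\begin{theorem}\label{thm:known}
A spanning forest of a graph with $n$ vertices and $m$ edges can be computed on a CRCW PRAM in time $O(\log n)$
\begin{enumerate}[(i)]
\item deterministically, with $O((n+m)\,\alpha(m,n))$ work \cite{CV2};
\item deterministically, with $O(n)$ work, if the graph is planar \cite{Hagerup};
\item by a randomized algorithm with $O(n+m)$ work, both bounds holding with high probability \cite{HZ}.
\end{enumerate}
\end{theorem}

Recall that $\alpha(m,n)=O(1)$ when $m=\Omega(n\log^* n)$.

\section{The structure of 2-separations}\label{sec:2sep}

In Sections~\ref{sec:2sep} to~\ref{sec:build}, $G$ is a 2-connected graph and $st$ is a fixed edge of $G$.

\subsection{Hammocks}

\begin{definition}
A \emph{hammock} is a nonempty set $K\subseteq V(G)\setminus\{s,t\}$ such that $G[K]$ is connected and $|N(K)|=2$. The two vertices of $N(K)$ are its \emph{poles}. It is \emph{firm} if its poles are inseparable.
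\end{definition}

By 2-connectivity, every nonempty subset of $V(G)\setminus\{s,t\}$ has at least two neighbours. So, for a pair $p$, the hammocks with poles $p$ are exactly the components of $G-p$ that avoid $s$ and $t$. In particular, the components of $G-\{s,t\}$ are firm hammocks.

\begin{lemma}\label{lem:laminar}
Let $K$ and $K'$ be firm hammocks. Then $K\subsetneq K'$ if and only if $K'$ contains a pole of $K$. Moreover, if $K$ and $K'$ intersect, then one of them contains the other.
\end{lemma}

\begin{proof}
If $K\subsetneq K'$, then $K'$ meets $N(K)$ because it is connected. Conversely, let $N(K)=\{a,b\}$ and $N(K')=\{c,d\}$, and suppose that $a\in K'$. As $\{a,b\}$ is inseparable, $b\in K'\cup\{c,d\}$. If $c\in K$, then $N(K\cup K')\subseteq\{d\}$, which is impossible. So $c\notin K$, and likewise $d\notin K$. The connected set $K\cup\{a\}$ thus meets $K'$ and avoids $N(K')$, so it lies in $K'$.

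If $K$ and $K'$ intersect and neither contains a pole of the other, then each contains the other, again by connectivity.
\end{proof}

Hence every vertex $v\notin\{s,t\}$ lies in a unique smallest firm hammock, which we denote by $h(v)$.

\subsection{Ears and branches}

\begin{definition}
An \emph{ear sequence} is a sequence of paths $P_0=st,P_1,P_2,\dots$ in $G$, called \emph{ears}, which cover $V(G)$ and satisfy the following. Every ear other than $P_0$ has two distinct ends that lie on earlier ears, and a nonempty set of internal vertices that lie on no earlier ear.
\end{definition}

This is an open ear decomposition without its one-edge ears. The union of the first ears, up to any point, is the edge $st$ or a 2-connected graph. We write $P^\circ$ for the set of internal vertices of an ear $P\neq P_0$, and set $P_0^\circ=\{s,t\}$. These \emph{interiors} partition $V(G)$, and we say that $P$ \emph{owns} the vertices of $P^\circ$.

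The \emph{ear tree} has the ears as its nodes and $P_0$ as its root. The parent of an ear is the later of the ears owning its two ends, so parents come before their children. Let $D(P)$ be the union of the interiors of the descendants of $P$. Every ear other than $P_0$ has an end in the interior of its parent, so $G[D(P)]$ is connected.

A \emph{branch} of $P$ is a component of $G[D(P)\setminus P^\circ]$. It is a union of sets $D(R)$ for children $R$ of $P$. It contains no vertex owned by $P$ or by an earlier ear, and in particular it is disjoint from $V(P)$.

\begin{definition}
Let $P=v_0v_1\dots v_\ell$ be an ear other than $P_0$, and let $0<x<\ell$. Let $A(x)$ consist of the neighbours of $v_x$ that lie in no branch of $P$, together with $N(B)$ for every branch $B$ of $P$ adjacent to $v_x$. If $A(x)\subseteq V(P)$, let $\lo(x)$ and $\hi(x)$ be the least and the greatest $y$ with $v_y\in A(x)$. Otherwise, let $\lo(x)=-1$ and $\hi(x)=\ell+1$.

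A pair $(i,j)$ with $0\le i<j\le\ell$ is \emph{closed} if $i\le\lo(x)$ and $\hi(x)\le j$ whenever $i<x<j$. It is \emph{proper} if $j\ge i+2$ and $(i,j)\ne(0,\ell)$.
\end{definition}

For a proper closed pair, let $K_P(i,j)$ consist of $v_{i+1},\dots,v_{j-1}$ and all branches of $P$ adjacent to one of these vertices. By the definition of closed pairs, $K_P(i,j)$ is a hammock with poles $v_i$ and $v_j$. It lies in $D(P)$, and it meets $P$ exactly in $v_{i+1},\dots,v_{j-1}$.

\begin{proposition}\label{prop:class}
Let $K$ be a hammock and let $P$ be the first ear that meets $K$. Then $P\ne P_0$ and both poles of $K$ lie on $P$. If the poles are the ends of $P$, then $K$ is a branch of the parent of $P$. Otherwise, $K=K_P(i,j)$ for a proper closed pair $(i,j)$.
\end{proposition}

\begin{proof}
Clearly $P\neq P_0$. The ends of $P=v_0\dots v_\ell$ lie on earlier ears, hence not in $K$. Walking along $P$ in both directions from a vertex of $K$, we therefore meet both poles, say $v_i$ and $v_j$ with $i<j$. Moreover $K\cap V(P)=\{v_{i+1},\dots,v_{j-1}\}$. Let $\Pi$ be the later of the ears owning the two poles. It is the parent of $P$ if $(i,j)=(0,\ell)$, and it is $P$ otherwise.

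Consider an ear $R$, later than $P$, whose interior meets $K$. This interior contains no pole, so it lies in $K$, and both ends of $R$ lie in $K\cup N(K)$. The poles are owned by ears no later than $P$, and the vertices of $K$ by ears no earlier than $P$. So if $R$ has an end in $K$, then the parent of $R$ owns a vertex of $K$. Otherwise the ends of $R$ are the poles, and its parent is $\Pi$. By induction along the ear sequence, every such $R$ is a proper descendant of $\Pi$.

Suppose that $(i,j)=(0,\ell)$. Then $K\subseteq D(\Pi)\setminus\Pi^\circ$, and the poles are not in this set. So $K$ is a branch of $\Pi$.

Suppose now that $(i,j)\neq(0,\ell)$. Then $K\setminus V(P)\subseteq D(P)\setminus P^\circ$. Let $i<x<j$. A branch of $P$ adjacent to $v_x$ is connected and avoids the poles, so it lies in $K$. Hence $A(x)\subseteq K\cup N(K)$. As $A(x)$ is disjoint from $D(P)\setminus P^\circ$, we get $A(x)\subseteq\{v_i,\dots,v_j\}$. So $(i,j)$ is closed. Both $K$ and $K_P(i,j)$ are the component of $G-\{v_i,v_j\}$ that contains $v_{i+1}$.
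\end{proof}

\section{The structure of totally-nested 2-separations}\label{sec:nested}

\subsection{Firm hammocks}

Two pairs $(i,j)$ and $(i',j')$ on the same ear \emph{cross} if $i<i'<j<j'$ or $i'<i<j'<j$. A closed pair is \emph{strong} if no closed pair crosses it.

\begin{proposition}\label{prop:firm}
The firm hammocks are the branches with exactly two neighbours and the sets $K_P(i,j)$ for proper strong pairs $(i,j)$. No hammock appears twice in this list.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:class}, it suffices to decide which hammocks of the two kinds are firm.

Let $B$ be a branch with two neighbours, and let $P$ be the first ear that meets $B$. Since $B$ is a union of interiors, $P^\circ\subseteq B$, so the poles of $B$ are the ends of $P$. The ears before $P$ avoid $B$, contain both poles, and form the edge $st$ or a 2-connected graph. So the poles are adjacent or, counting $P$, are joined by three internally disjoint paths. Thus $B$ is firm.

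Now let $(i,j)$ be a proper closed pair on $P$. Suppose that a closed pair $(x,y)$ crosses it, say with $i<x<j<y$. Then $(x,y)$ is proper, and $K_P(x,y)$ contains $v_j$ but not $v_i$. So $\{v_x,v_y\}$ separates $v_i$ from $v_j$, and $K_P(i,j)$ is not firm.

Conversely, suppose that two other vertices separate $v_i$ from $v_j$. One of them is some $v_x$ with $i<x<j$. After deleting them, at most one component meets $\{s,t\}$. By symmetry, we may assume that the component $K'$ containing $v_j$ does not. Then $K'$ is a hammock with pole $v_x$. The first ear meeting $K'$ is no later than $P$, since $v_j\in V(P)$. It is no earlier than $P$, since it contains $v_x\in P^\circ$ by Proposition~\ref{prop:class}. The same proposition now gives $K'=K_P(x,y)$ for a closed pair $(x,y)$ with $y>j$. This pair crosses $(i,j)$.

Finally, the first ear meeting $K_P(i,j)$ is $P$, and one of the poles is internal to $P$. For a branch with two neighbours, the poles are the ends of the first ear meeting it, and it is a branch of that ear's parent. So each hammock determines its entry in the list.
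\end{proof}

We can now describe $h$. Let $v=v_x$ be an internal vertex of an ear $P\ne P_0$. The strong pairs $(i,j)$ with $i<x<j$ do not cross, so they form a chain. If one of them is proper, let $g(v)=K_P(i,j)$ for the innermost one. For a branch $B$ of an ear $\Pi$, let
\[
g(B)=\begin{cases}
B & \text{if } |N(B)|=2,\\
g(v) & \text{if } |N(B)|\ge3,\ N(B)\subseteq V(\Pi), \text{ and $v$ is the second vertex of $N(B)$ along $\Pi$.}
\end{cases}
\]
In all remaining cases, $g$ is undefined. For an ear $Q\ne P_0$, let $B(Q)$ be the branch of its parent that contains $D(Q)$.

\begin{lemma}\label{lem:h}
Let $v\in P^\circ$ with $P\ne P_0$. If $g(v)$ is defined, then $h(v)=g(v)$. Otherwise $h(v)=g(B(Q))$, where $Q$ is the nearest ancestor of $P$ for which $g(B(Q))$ is defined.
\end{lemma}

\begin{proof}
Let $P=Q_0,Q_1,\dots,Q_r=P_0$ be the path to the root of the ear tree. By Proposition~\ref{prop:firm}, every firm hammock containing $v$ is either of the form $K_P(i,j)$, or of \emph{level} $d$ for some $d<r$. Here level $d$ means that it is $B(Q_d)$, or a set $K_{Q_{d+1}}(i,j)$ containing $B(Q_d)$.

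Hammocks of the form $K_P(i,j)$ lie in $D(P)\subseteq B(Q_0)$. Those of level $d$ contain $B(Q_d)$, and lie in $D(Q_{d+1})$, which is contained in $B(Q_{d+1})$ when $d+1<r$. So $h(v)=g(v)$ if $g(v)$ is defined, and otherwise $h(v)$ is the smallest hammock of the least level that occurs. Level $r-1$ does occur, since $B(Q_{r-1})$ is a component of $G-\{s,t\}$.

It remains to see that $g(B)$, for $B=B(Q_d)$, is the smallest firm hammock of level $d$ and is undefined if there is none. This is clear if $|N(B)|=2$. Let $|N(B)|\ge3$ and $\Pi=Q_{d+1}$. If $N(B)\not\subseteq V(\Pi)$, then no $K_\Pi(i,j)$ contains $B$. Otherwise, let $v_x$ be the second vertex of $N(B)$ along $\Pi$. If $B\subseteq K_\Pi(i,j)$, then $N(B)\subseteq\{v_i,\dots,v_j\}$, so $i<x<j$. Conversely, $i<x<j$ implies $B\subseteq K_\Pi(i,j)$ by definition.
\end{proof}

\subsection{From hammocks to the tree-decomposition}

Let $p=\{a,b\}\ne\{s,t\}$ be an inseparable pair, and suppose that $a,b\notin\{s,t\}$. As $p$ is inseparable, $b$ lies in $h(a)$ or is a pole of $h(a)$. In the first case $h(b)\subseteq h(a)$, and in the second case $h(a)\subsetneq h(b)$ by Lemma~\ref{lem:laminar}. So there is a smallest firm hammock that meets $p$, which we call $\home(p)$, and
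\begin{equation}\label{eq:home}
\home(p)=\begin{cases}h(a)&\text{if $b$ is a pole of $h(a)$,}\\ h(b)&\text{otherwise.}\end{cases}
\end{equation}
If instead $a\in\{s,t\}$, the smallest firm hammock that meets $p$ is $\home(p)=h(b)$.

Call $p$ a \emph{pole pair} if $p=N(K)$ for some firm hammock $K$. We define a rooted tree $\mathcal T$ with bags, as follows.
\begin{itemize}
\item Each firm hammock $K$ has a node $x_K$, with bag $V_K=N(K)\cup\{v:h(v)=K\}$ and parent $y_{N(K)}$.
\item Each pole pair $p$ has a node $y_p$, with bag $p$. The node $y_{\{s,t\}}$ is the root, and every other $y_p$ has parent $x_{\home(p)}$.
\end{itemize}
By Lemma~\ref{lem:laminar}, $\home(N(K))$ is the smallest firm hammock properly containing $K$. So $\mathcal T$ is indeed a tree, and $x_{K'}$ is a descendant of $x_K$ if and only if $K'\subseteq K$. Let $\mathcal T'$ be obtained from $\mathcal T$ by suppressing the nodes $y_p$ of degree two, and deleting the root if it has degree one in $\mathcal T$.

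\begin{proposition}\label{prop:tree}
$\mathcal T'$ is the Tutte-decomposition of $G$. The torso at $y_p$ is the edge $p$. The edges of the torso at $x_K$ are $N(K)$ and those edges of $G$ and pole pairs whose home is $K$. Moreover, every firm hammock is $h(v)$ for some vertex $v$.
\end{proposition}

\begin{proof}
If $\home(p)=K$, then $p\subseteq V_K$. Indeed, $p\subseteq K\cup N(K)$ since $p$ is inseparable and meets $K$, and each $v\in p\cap K$ has $h(v)=K$ by the minimality of $K$. Hence every edge of $G$ lies in a bag. It also follows that whenever a bag contains a vertex $v$, so does the bag of the parent, with exactly one exception. The exception is $x_{h(v)}$ if $v\notin\{s,t\}$, and the root otherwise. So the nodes containing $v$ form a subtree with this node on top, and $\mathcal T$ is a tree-decomposition.

Fix a pole pair $p$. For a hammock $K$ with poles $p$, the edge $x_Ky_p$ induces $(K\cup p,V(G)\setminus K)$. If $p\ne\{s,t\}$, then $G-p$ has exactly one further component $K_0$, the one meeting $\{s,t\}$. The edge from $y_p$ to its parent induces $(K_0\cup p,V(G)\setminus K_0)$. So the edges at $y_p$ correspond to the components of $G-p$.

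If $y_p$ has degree one, then $p=\{s,t\}$ and $G-p$ is connected. If it has degree two, its two edges induce the same 2-separation. If it has larger degree, its edges induce distinct 2-separations. Conversely, if $p$ is inseparable and $G-p$ is disconnected, then some component of $G-p$ avoids $s$ and $t$, so $p$ is a pole pair. Each deleted or suppressed bag is contained in all its neighbouring bags, so $\mathcal T'$ is still a tree-decomposition. By Lemma~\ref{lem:tn} and Theorem~\ref{thm:CE}, it is the Tutte-decomposition.

The adhesion sets at $x_K$ are the pole pairs with home $K$, together with $N(K)$ unless the root was deleted and $N(K)$ is the edge $st$. An edge of $G[V_K]$ other than $N(K)$ has an end $v$ with $h(v)=K$. Its other end $u$ satisfies $h(u)=K$ or is a pole of $K$, so the home of this edge is $K$. This gives the description of the torsos.

For the last statement, let $K$ be firm. If it properly contains no firm hammock, then $h(v)=K$ for all $v\in K$. Otherwise take a maximal firm hammock $K'\subsetneq K$ and a pole $v\in K$ of $K'$. Then $K'\subsetneq h(v)\subseteq K$ by Lemma~\ref{lem:laminar}, so $h(v)=K$.
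\end{proof}

\section{Building the Tutte-decomposition}\label{sec:build}

In this section, a \emph{call} is a spanning forest computation on a graph as in Theorem~\ref{thm:reduction}. Before each call, we remove parallel edges using Lemma~\ref{lem:name}.

\subsection{Computing the ears}

\begin{lemma}\label{lem:ears}
With two calls and a cheap computation, we can find an ear sequence, with each ear stored in an array, and the ear tree with its adjacency lists.
\end{lemma}

\begin{proof}
The first call gives a spanning tree of $G-s$. Adding the edge $st$ yields a spanning tree $T$ of $G$, rooted at $s$, in which $t$ is the only child of $s$. The \emph{apex} of a non-tree edge is the least common ancestor of its ends.

For every vertex $a\ne s$ that is not a leaf of $T$, define a graph $\Gamma_a$ on the children of $a$ and one more node $a^\uparrow$. Every non-tree edge between $\Desc(c)$ and $\Desc(c')$, for distinct children $c,c'$, gives an edge $cc'$. A child $c$ is adjacent to $a^\uparrow$ if $\Desc(c)$ has a neighbour outside $\Desc(a)$. The graph $\Gamma_a$ is a minor of $G$, and it is connected because $G-a$ is. Lemma~\ref{lem:lift} gives the adjacency lists for the edges between children. The edges at $a^\uparrow$ are found from the least and greatest preorder number adjacent to each subtree. The disjoint union of all $\Gamma_a$ has at most $2n$ vertices and $2m$ edges, and we apply the second call to it. Root the resulting spanning tree of $\Gamma_a$ at $a^\uparrow$, and let $\pi$ be its preorder numbering.

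Give a non-tree edge $f$ of $G$ with apex $a$ the key $(\text{depth of }a,\ \pi(c),\ \text{name of }f)$ if $f$ represents the edge from a node $c$ to its parent in the spanning tree of $\Gamma_a$. Otherwise give it the key $(\text{depth of }a,\ \infty,\ \text{name of }f)$. We compare keys lexicographically, but never sort them. Let $T_f$ be the union of $st$ and of the paths in $T$ from $s$ to the ends of all non-tree edges with keys smaller than that of $f$.

We claim that $T_f$ contains a child of the apex $a$ of $f$ that is an ancestor of an end of $f$. If $a=s$, take $t$. Otherwise, every child $c$ of $a$ has a \emph{witness}, which is a non-tree edge with an end in $\Desc(c)$. If the parent of $c$ in the spanning tree of $\Gamma_a$ is $a^\uparrow$, the witness is an edge leaving $\Desc(a)$, so its apex has smaller depth than $a$. If not, the witness is the edge representing the parent edge of $c$, and its key begins with $(\text{depth of }a,\pi(c))$. Now, if $f$ represents the edge from $c$ to its parent $c'$, then the witness of $c'$ has a smaller key than $f$. In every other case, the witnesses of all children of $a$ have smaller keys than $f$. This proves the claim.

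Let $P_f$ consist of $f$ and the paths in $T$ from its ends up to $T_f$. Let $c$ be the child given by the claim. One of these two paths stays in $\Desc(c)$ and the other stays outside. So $P_f$ is a path with two distinct ends in $T_f$ and no internal vertex in $T_f$. A vertex $v\notin\{s,t\}$ is internal to $P_f$ exactly when $f$ has the least key among the non-tree edges with an end in $\Desc(v)$. Such an edge exists, as the leaves of $T$ have degree at least two in $G$. Hence $st$, followed by the paths $P_f$ with an internal vertex in the order of their keys, is an ear sequence.

A subtree minimum tells every vertex which ear owns it. An internal vertex $v$ of $P_f$ has two neighbours on $P_f$. One is its parent in $T$. The other is its unique child owned by $P_f$ if there is one, and the other end of $f$ if not. List ranking now stores each ear in an array. Each ear finds its parent in the ear tree by comparing two keys, with $P_0$ coming first, and marks the half-edge by which it leaves the interior of its parent. Collecting the marked half-edges at the vertices of $P^\circ$ gives the list of children of $P$.
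\end{proof}

\subsection{Computing the branches}

\begin{lemma}\label{lem:branches}
With one more call and a cheap computation, we can find $B(R)$ for every ear $R\ne P_0$, and the arrays $\lo$ and $\hi$ of all ears. For every branch $B$ of an ear $P$, we can also determine whether $|N(B)|=2$, and if so find $N(B)$; and whether $N(B)\subseteq V(P)$, and if so find the first, second and last vertex of $N(B)$ along $P$.
\end{lemma}

\begin{proof}
Let each ear hold the half-edges at the vertices that it owns, and apply Lemma~\ref{lem:lift} to the ear tree. For each child $R$ of an ear $P$, this lists the half-edges going from $D(R)$ to $D(P)\setminus D(R)$. Those that go to $D(R')$ for a sibling $R'$ define a graph on the ears. It has at most $n$ vertices and $m$ edges, and its components are minors of $G$, because the sets $D(R)$ are connected. The call, applied to this graph, groups the children of every ear into its branches.

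The other half-edges in the list of $R$ go to $P^\circ$. From these we keep the first three and the last of the neighbours of $D(R)$ in $P^\circ$, in their order along $P$.

To treat the neighbours outside $D(P)$, number the vertices along a preorder of the ear tree, so that every set $D(P)$ is an interval. By Lemma~\ref{lem:tools}(b), we find for every ear $R$ the three smallest and three largest distinct numbers adjacent to a vertex of $D(R)$. If $D(R)$ has at most three neighbours outside $D(P)$, all of them are among these six. Otherwise, at least three of them are.

Now combine both kinds of information over the children forming a branch $B$, using the spanning forest and Lemma~\ref{lem:tools}(b). We obtain the first three and the last vertex of $N(B)\cap P^\circ$, and either all of $N(B)\setminus P^\circ$ or three of its vertices. Since $V(P)\setminus P^\circ$ has at most two vertices, this determines everything that we claimed about $N(B)$.

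Finally, consider a half-edge $e$ from $v_x\in P^\circ$ into a branch of $P$. If $e'$ is its mate, this branch is $B(\tp(e'))$, so $e$ can read its data. Taking minima and maxima over the half-edges at $v_x$ gives $\lo(x)$ and $\hi(x)$.
\end{proof}

\subsection{Computing the strong pairs}

Fix an ear $v_0\dots v_\ell$ other than $P_0$. Every pair $(i,i+1)$ is closed. Let $r(i)$ be the greatest $j$, and $l(j)$ the least $i$, such that $(i,j)$ is closed.

\begin{lemma}\label{lem:rl}
Given any integer arrays $\lo$ and $\hi$, it is cheap to compute the arrays $r$ and $l$ that they define.
\end{lemma}

\begin{proof}
Let $L(i)$ be the least $x$ with $i<x<\ell$ and $\lo(x)<i$, or $\ell$ if there is none. Let $U(j)$ be the greatest $x$ with $0<x<j$ and $\hi(x)>j$, or $0$ if there is none. Then $(i,j)$ is closed if and only if $j\le L(i)$ and $U(j)\le i$.

In the array $0,\lo(1),1,\lo(2),2,\dots,\lo(\ell-1),\ell-1$, consider the entry $i$ that we inserted. The nearest smaller entry to its right is $\lo(L(i))$ if $L(i)<\ell$, and does not exist otherwise. So Lemma~\ref{lem:tools}(c) gives $L$, and symmetrically $U$.

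We claim that $r(i)$ is the rightmost position of the minimum of $U$ on the interval $(i,L(i)]$. If $r(i)<j\le L(i)$, then $(i,j)$ is not closed, so $U(j)>i\ge U(r(i))$. Let now $i<j<r(i)$ and $x=U(r(i))$. If $x>0$, then $x\le i<j$ and $\hi(x)>r(i)>j$. So $U(j)\ge x$, which also holds if $x=0$. This proves the claim. Thus $r(i)$ costs one range minimum query, and $l$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:strong}
Given $\lo$ and $\hi$, it is cheap to find for each $0<x<\ell$ the innermost strong pair $(i,j)$ with $i<x<j$, or to decide that there is none.
\end{lemma}

\begin{proof}
A closed pair $(i,j)$ is crossed by a closed pair if and only if $r(x)>j$ or $l(x)<i$ for some $i<x<j$. So the strong pairs are exactly the closed pairs for the arrays
\[
\lo^*(x)=\min\{\lo(x),l(x)\}\qquad\text{and}\qquad \hi^*(x)=\max\{\hi(x),r(x)\}.
\]
Apply Lemma~\ref{lem:rl} to $\lo,\hi$ and then to $\lo^*,\hi^*$, and call the second output $r^*,l^*$. The strong pairs $(i,j)$ with $i<x<j$ form a chain. Their left ends are the $i<x$ with $r^*(i)>x$, and their right ends are the $j>x$ with $l^*(j)<x$. The innermost pair consists of the greatest such $i$ and the least such $j$. These are nearest value queries of the same form as $U$ and $L$.
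\end{proof}

\subsection{Assembling the decomposition}

\reduction*

\begin{proof}
Apply Lemmas~\ref{lem:ears}, \ref{lem:branches} and~\ref{lem:strong}, the last one to all ears together. This takes three calls. It determines $g(v)$ and $g(B)$ wherever they are defined, together with their poles. We name a hammock by its entry in the list of Proposition~\ref{prop:firm}, which is a branch or a triple $(P,i,j)$.

In the ear tree, delete the edge from $Q$ to its parent whenever $g(B(Q))$ is defined, and label every ear by the root of its component. By Lemma~\ref{lem:h}, every vertex $v\notin\{s,t\}$ now finds $h(v)$ in constant time. By Proposition~\ref{prop:tree}, all firm hammocks occur in this way.

Use Lemma~\ref{lem:name} to create one node for each firm hammock and one for each pole pair. By~\eqref{eq:home}, the home of each edge and each pole pair other than $st$ is found in constant time. This gives the parent pointers and the bags of $\mathcal T$. To learn whether $y_p$ has one, two or more children, elect one child, discard it, and repeat twice. Passing to $\mathcal T'$ then changes one parent pointer for each removed node. Proposition~\ref{prop:tree} lists the edges of the torsos, and Lemma~\ref{lem:name} removes duplicates from this list. Every step outside the three calls is cheap.
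\end{proof}

\logtime*

\begin{proof}
Combine Theorems~\ref{thm:reduction} and~\ref{thm:known}. For (i), we may add a disjoint copy of $G$ to each instance, so that it has $\Theta(n)$ vertices and $\Theta(m)$ edges. If $m\ge n\log^*n$, the bound in (i) is linear. If $G$ is planar, then so are the three instances, because their components are minors of $G$.
\end{proof}

The reduction has the following converse.

\begin{proposition}\label{prop:converse}
Labelling the connected components of an arbitrary nonempty graph $H$ reduces, by a cheap computation, to computing the Tutte-decomposition of a 2-connected graph of size $O(|V(H)|+|E(H)|)$.
\end{proposition}

\begin{proof}
Add to $H$ two adjacent vertices $s,t$, both adjacent to all of $V(H)$. The resulting graph is 2-connected, and $\{s,t\}$ is the only pair that can disconnect it. Its bags are therefore the sets $K\cup\{s,t\}$ for the components $K$ of $H$, and possibly $\{s,t\}$. Label each vertex of $H$ by the unique node whose bag contains it.
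\end{proof}

\section{Computing spanning forests with linear work}\label{sec:forest}

\begin{theorem}\label{thm:forest}
For every fixed $\delta>0$, there is a deterministic CRCW PRAM algorithm which computes a spanning forest of a graph $G$ of size $N=n+m$ in time $O(N^\delta\log^3N)$ with $O(N)$ work.
\end{theorem}

\begin{proof}
Let $\Delta=\lceil N^\delta\rceil$ and $\tau=\lceil\log N\rceil$. We may assume that $N$ is large enough that $2\tau/\Delta\le N^{-\delta/2}$. For an induced subgraph $H$ of $G$ and a set $X\subseteq V(H)$, let $\vol_H(X)=\sum_{v\in X}(1+\deg_H(v))$, and write $\vol(H)=\vol_H(V(H))$. Note that $\vol(G)\le2N$. We start with an empty edge set $F$ and run the following procedure on $H=G$.

\begin{enumerate}
\item If $\vol(H)\le\Delta$, one processor computes a spanning forest of $H$, adds it to $F$, and stops.
\item Otherwise, split $V(H)$ into at most $\Delta$ groups, each of size at most $\lceil|V(H)|/\Delta\rceil\le2\vol(H)/\Delta$. All vertices are initially \emph{free}. Handle the groups one after the other, skipping those with no free vertex. Let $S$ be the set of free vertices of the current group, and set $R=S$. While more than $\vol_H(R)/\tau$ edges of $H$ join $R$ to free vertices outside $R$, add all these vertices to $R$. Each added vertex chooses one edge to the previous set $R$ as its \emph{parent edge}. When the loop ends, $R$ becomes a \emph{region} with \emph{source set} $S$, and its vertices are no longer free.
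\item For all regions $R$ in parallel: if $\vol_H(R)\ge\tau|S|$, add the parent edges of $R$ to $F$. Otherwise, discard them and run the procedure recursively on $H[R]$.
\end{enumerate}

\emph{Time and work.} A recursive instance satisfies
\[
\vol(H[R])<\tau|S|\le\frac{2\tau}{\Delta}\vol(H)\le N^{-\delta/2}\vol(H).
\]
So the recursion has depth $O(1/\delta)=O(1)$. Each iteration of the loop in step~2 multiplies $\vol_H(R)$ by more than $1+1/\tau$, since the degrees of the added vertices count all the edges that reached them. Hence each group takes $O(\log^2N)$ iterations.

Every edge from $R$ to a free vertex outside $R$ starts at one of the vertices added most recently. So an iteration only scans the adjacency arrays of these vertices. Using prefix sums and concurrent writes, it takes time $O(\log N)$ and work proportional to their volume. Step~2 therefore takes time $O(\Delta\log^3N)$ and work $O(\vol(H)+\Delta)=O(\vol(H))$, including the construction of the graphs $H[R]$. The instances at one depth of the recursion are vertex-disjoint, and we run them in lockstep. In total, we use time $O(\Delta\log^3N)$ and work $O(N)$.

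\emph{The number of trees.} The set $F$ is a union of forests on disjoint vertex sets, so $(V(G),F)$ is a forest. Call an edge \emph{cut} if it joins two regions of the same instance $H$. When the earlier of these regions $R$ was completed, the other end was still free. So $H$ has at most $\sum_R\vol_H(R)/\tau=\vol(H)/\tau$ cut edges, and there are $O(N/\tau)$ cut edges over all instances.

A region whose parent edges are added to $F$ contributes $|S|\le\vol_H(R)/\tau$ trees. These regions are disjoint, so together they contribute at most $2N/\tau$ trees. A tree created in step~1 spans a component of its instance. It therefore spans a component of $G$ or is incident with a cut edge. Thus all but $O(N/\tau)$ trees of $(V(G),F)$ span components of $G$.

\emph{Finishing.} Contract the trees of $F$, and delete loops, parallel edges and isolated vertices. This is cheap by Lemmas~\ref{lem:tools} and~\ref{lem:name}, since we can concatenate adjacency lists along each tree. The resulting graph has $O(N/\log N)$ vertices and at most $N$ edges. Add a disjoint clique on $\lceil\sqrt N\rceil$ vertices, so that it has $\Theta(N)$ edges and still $O(N/\log N)$ vertices. For these parameters $\alpha=O(1)$, so Theorem~\ref{thm:known}(i) finds a spanning forest in time $O(\log N)$ with $O(N)$ work. Its edges outside the clique, together with $F$, form a spanning forest of $G$.
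\end{proof}

We can now prove our main result. The last step is the simulation of concurrent access by radix sorting, as in \cite{KRS}.

\main*

\begin{proof}
Let $N=n+m\le n^2$, $\delta=\min\{\varepsilon/5,1/3\}$ and $\Delta=\lceil N^\delta\rceil$. Theorems~\ref{thm:reduction} and~\ref{thm:forest} give a deterministic CRCW algorithm with $O(\Delta\log^3N)$ steps and $O(N)$ work, whose memory addresses are bounded by a polynomial in $N$.

Consider a step with $w$ memory requests. We sort them by address with $O(1)$ stable passes in base $\Delta$. In one pass, each of $\lceil w/\Delta\rceil$ processors counts the digits of at most $\Delta$ consecutive requests in a private table. A prefix sum over all these tables then gives every request its new position. This uses exclusive access only, and takes time $O(\Delta)$ and work $O(w+\Delta)$. After sorting, only the first request for each address accesses the memory, and a segmented prefix computation passes the values read to the others.

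Summing over all steps, the EREW algorithm takes time $O(\Delta^2\log^3N)=O(n^\varepsilon)$ and work $O(N+\Delta^2\log^3N)=O(N)$. One more radix sort arranges the bags and the torsos by node.
\end{proof}

\end{document}
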